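# Long-time tails in the collisional relaxation of trapped bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The late stages of the damping of collective modes and temperature anisotropies in a harmonically trapped Bose gas above the condensation temperature are determined from the linearized Boltzmann equation, for any collision rate. The lowest damping rate, previously estimated variationally, is shown to be zero. The deviation from equilibrium decays as $t^{-\kappa+o(1)}$, with $\kappa=1/\sin^2(\pi/2N)$ if the trap frequencies obey a single integer relation of order $N$. If they obey none, it decays faster than any power. For axially symmetric traps of almost any aspect ratio we find the leading late-time term, including its coefficient, for the temperature anisotropy and for three collective modes.

## I. Introduction

Two kinds of measurement probe how a trapped Bose gas returns to equilibrium. In one, a shape oscillation is excited and its amplitude is followed [1,2]. In the other, the cloud is given different temperatures along different axes, and the decay of the difference is recorded [3]. The data are normally summarized by a single exponential rate.

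Kavoulakis, Pethick and Smith (KPS) [4] calculated such rates in the collisionless regime above the transition temperature $T_c$. They identified the measured rate with the lowest eigenvalue $\Gamma_0$ of the collision integral among distributions of a given frequency, and bounded it variationally from above. A second trial function changed their bounds by only 1–7%, which suggested that the bounds were nearly exact. Moment methods extend these rates to the hydrodynamic crossover [5]. For Fermi gases, simulations and fourth-order moments have shown that the lowest moments overestimate the effect of collisions [6].

Relaxation in a trap has also been studied rigorously. Carrapatoso *et al.* [7] classified the undamped modes and proved exponential convergence for models whose collision rate does not depend on position. Han-Kwan and Léautaud [8] related the decay for linear scattering to averages of the collision frequency along orbits. In a real cloud this frequency vanishes with the density. For that situation algebraic convergence has been proved by Cao, He and Ji for the Landau equation [9], by He, Ji and Li for radial anharmonic potentials [10], and by He and Ji for the Boltzmann equation in an isotropic harmonic trap [11]. The last of these works uses the orbit-averaged collision frequency. References [9–11] concern classical gases in spherical traps. To our knowledge, neither the dependence of the decay law on the trap anisotropy nor the asymptotic form of a measured amplitude has been found.

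The present paper obtains both, with the full linearized collision integral, Bose statistics, and either of the two cross sections treated by KPS. We use several established ideas: Grad's kernel estimate [12], Vidav's compactness argument [13], the comparison of damped with undamped motion [14], and the exchange of weights for decay in time [15,10].

Section II sets up the formalism. In Sec. III we show that $\Gamma_0=0$, determine the decay exponent for an arbitrary harmonic trap, and evaluate it in terms of the frequencies. In Sec. IV we calculate the late-time amplitudes in an axially symmetric trap and relate them to experiment. Section V concludes, and two estimates are proved in the appendices.

## II. General formalism

We set $m=k_BT=1$ and write $\xi=(\mathbf r,\mathbf p)$. The particle energy is $E=p^2/2+V$, with $V=\frac12\sum_j\omega_j^2x_j^2$. The equilibrium distribution is $f^0=1/(e^{E-\mu}-1)$, with $\mu<0$. Mean fields are neglected, as in Ref. [4]. With $\delta f=w\Phi$ and $w=f^0(1+f^0)$, the linearized Boltzmann equation is

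$$\partial_t\Phi+\mathbf p\cdot\nabla\Phi-\nabla V\cdot\nabla_{\mathbf p}\Phi=-L\Phi,\tag{1}$$

$$L\Phi=\frac1w\int\frac{d\mathbf p_1}{(2\pi\hbar)^3}\frac{d\hat{\mathbf n}}{4\pi}\,u\sigma(u)\,f^0f_1^0(1+f^{0\prime})(1+f_1^{0\prime})(\Phi+\Phi_1-\Phi'-\Phi_1').\tag{2}$$

Here $u$ is the relative speed and $\hat{\mathbf n}$ is the direction of the outgoing relative momentum. The cross section is $8\pi a^2$ or $8\pi a^2/[1+(ua/2\hbar)^2]$. At large $u$ it behaves as $\sigma_\infty u^{-b}$, with $b=0$ or $b=2$ respectively. The collision rate need not be small.

We denote by $c$ and $C$ positive constants that do not depend on time. We write $X\asymp Y$ if $cY\le X\le CY$, and $X\simeq Y$ if $X/Y\to1$. For example, $w\asymp e^{-E}$.

We split the collision operator as $L=\nu-K$, where the collision frequency $\nu$ comes from the first term in the last bracket of Eq. (2). Since the Bose factors are bounded,

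$$\nu\asymp\tilde\nu\equiv\nu_0\,e^{-V}(1+p^2)^{(1-b)/2},\qquad \nu_0=\frac{\sigma_\infty e^{\mu}}{(2\pi\hbar^2)^{3/2}}.\tag{3}$$

Moreover $\nu\simeq\tilde\nu$ when both $V$ and $p$ become large. We use the scalar product and norms

$$\langle\Psi,\Phi\rangle=\int d\xi\,w\,\Psi^*\Phi,\qquad \|\Phi\|_\theta^2=\int d\xi\,w\,e^{\theta E}|\Phi|^2,\qquad\|\Phi\|=\|\Phi\|_0.\tag{4}$$

Polynomials have finite norm for every $\theta<1$. The quantity $\|\Phi\|^2$ is proportional to the free energy stored in the perturbation, and it decreases at the rate $2D(\Phi)$, where $D(\Phi)=\langle\Phi,L\Phi\rangle\ge0$. The form $D$ vanishes only if $\Phi$ is, at almost every $\mathbf r$, a combination of $1$, $\mathbf p$ and $p^2$.

Let $0\le\theta<1$. Appendix A shows that $K$ is bounded in the norm $\|\cdot\|_\theta$, so Eq. (1) may be solved by integration along orbits. It also shows that for each $\epsilon>0$ there is an $M$ such that

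$$\|\nu^{-1/2}K\Phi\|_\theta^2\le\epsilon\|\nu^{1/2}\Phi\|_\theta^2+C_\epsilon\|1_{p\le M}\,\nu^{1/2}\Phi\|_\theta^2.\tag{5}$$

Thus $\nu^{-1/2}L\nu^{-1/2}$ is bounded. For $\theta=0$ it is also nonnegative, and therefore

$$\|\nu^{-1/2}L\Phi\|_\theta\le C\|\nu^{1/2}\Phi\|_\theta,\qquad c\|\nu^{-1/2}L\Phi\|^2\le D(\Phi)\le C\|\nu^{1/2}\Phi\|^2.\tag{6}$$

We turn to the free motion. Let $\xi_t$ be the orbit through $\xi$, let $U_t\Phi(\xi)=\Phi(\xi_{-t})$, and let $V_{\min}(\xi)=\inf_tV(\xi_t)$. Since the motion is almost periodic, the infimum may equally be taken over $t\ge0$. We define

$$\Lambda_t(\xi)=\int_0^t\nu(\xi_s)\,ds,\qquad\frac1\kappa=\sup_{\xi\ne0}\frac{V_{\min}(\xi)}{E(\xi)}.\tag{7}$$

The number $\kappa$ measures how well an orbit can avoid the center of the cloud. The time average of $V$ is $E/2$, so $2\le\kappa\le\infty$. For any $\alpha>1/\kappa$ and any sufficiently large fixed time $\tau$,

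$$c\,e^{-\alpha E}\le\Lambda_\tau\le C.\tag{8}$$

For the upper bound, note that $\nu\le Ce^{-V}(1+\sum_j|\dot x_j|)$. The integral of $e^{-\omega_j^2x_j^2/2}|\dot x_j|$ over half a period is bounded independently of the amplitude.

For the lower bound, take $1/\kappa<\alpha'<\alpha$. Every orbit on the shell $E=1$ reaches $V<\alpha'$, and by compactness all do so within a common time. By linearity the same time serves to reach $V<\alpha'E$ on every shell. Since $|\dot V|\le CE$, the potential then remains below $(\alpha+\alpha')E/2$ for a fixed interval, and Eq. (3) gives the bound. We always take $\alpha\le2/3$.

Let $\mathcal N$ be the space of undamped modes, defined by $LU_t\Phi=0$ for all $t$. It consists of polynomials of degree at most two, and includes $1$, $E$ and the dipole modes. Both $\mathcal N$ and its orthogonal complement are preserved by Eq. (1). We therefore consider initial data $\Phi_0$ orthogonal to $\mathcal N$. For such functions Appendix B proves that

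$$\int_0^\tau D(U_t\Phi)\,dt\ge c\,\|\Lambda_\tau^{1/2}\Phi\|^2.\tag{9}$$

The modes of KPS satisfy $U_t\Phi_0=e^{-i\Omega t}\Phi_0$, with $\Omega=0$ for a temperature anisotropy. The amplitude of the excited moment at a later time is

$$\mathcal A(t)=e^{i\Omega t}\,\frac{\langle\Phi_0,\Phi(t)\rangle}{\|\Phi_0\|^2}.\tag{10}$$

## III. Damping of modes

### A. The lowest damping rate

The variational principle of KPS reads

$$\Gamma_0\le D(\Psi)/\|\Psi\|^2,\tag{11}$$

where $\Psi$ is a homogeneous quadratic polynomial $\Phi_0$ of frequency $\Omega$, multiplied by any function of the constants of motion. We choose $\Psi=\Phi_0\,1_{E>\ell}$ with $\ell$ large.

The density of states is proportional to $E^2$, whereas by Eq. (3) the integral of $\nu$ over an energy shell is at most $CE$. Equation (6) then gives

$$\frac{D(\Psi)}{\|\Psi\|^2}\le C\,\frac{\int_\ell^\infty E^3e^{-E}dE}{\int_\ell^\infty E^4e^{-E}dE}\le\frac C\ell.\tag{12}$$

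Removing the component of $\Psi$ in $\mathcal N$ leaves the numerator unchanged. It changes the denominator by a fraction that vanishes as $\ell\to\infty$.

Hence $\Gamma_0=0$ in every harmonic trap, and there is no least damped mode. The simplest rates of KPS, obtained with $\Psi=\Phi_0$, remain meaningful as the exact initial slopes $-\dot{\mathcal A}(0)$.

### B. The decay exponent

We first compare the solution with the free motion. Along an orbit,

$$\Phi(t,\xi_t)-\Phi_0(\xi)=-\int_0^t(L\Phi)(s,\xi_s)\,ds.$$

For $t\le\tau$ the squared modulus of this difference is at most $\Lambda_\tau\int_0^\tau\nu^{-1}|L\Phi|^2ds$. Multiplying by $\nu(\xi_t)we^{\theta E}$, integrating, and using Eq. (8), we find

$$\int_0^\tau\|\nu^{1/2}(\Phi(t)-U_t\Phi_0)\|_\theta^2\,dt\le C\int_0^\tau\|\nu^{-1/2}L\Phi\|_\theta^2\,dt.\tag{13}$$

Note that $\int_0^\tau\|\nu^{1/2}U_t\Phi_0\|_\theta^2dt=\|\Lambda_\tau^{1/2}\Phi_0\|_\theta^2$.

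For $\theta=0$, Eqs. (6) and (13) show that $\int_0^\tau D(U_t\Phi_0)dt\le C\int_0^\tau D(\Phi(t))dt$. We combine this with Eq. (9) and shift the origin of time, to obtain

$$\|\Lambda_\tau^{1/2}\Phi(t)\|^2+\int_t^{t+\tau}\|\nu^{1/2}\Phi\|^2ds\le C\left(\|\Phi(t)\|^2-\|\Phi(t+\tau)\|^2\right).\tag{14}$$

For general $\theta$, Eqs. (6) and (13) give

$$\|\Lambda_\tau^{1/2}\Phi(t)\|_\theta^2\le C\int_t^{t+\tau}\|\nu^{1/2}\Phi\|_\theta^2\,ds.\tag{15}$$

Next we control the weighted norms. For $p\le M$ we have $\nu\le Ce^{-E}\le Ce^{-E/3}\Lambda_\tau$. With $\theta'=\max(0,\theta-1/3)$, Eq. (5) therefore becomes

$$\|\nu^{-1/2}K\Phi\|_\theta^2\le\epsilon\|\nu^{1/2}\Phi\|_\theta^2+C_\epsilon\|\Lambda_\tau^{1/2}\Phi\|_{\theta'}^2.\tag{16}$$

Streaming conserves the weight $we^{\theta E}$. Taking $\epsilon=1/4$ in Eq. (16), we thus get from Eq. (1)

$$\frac d{dt}\|\Phi\|_\theta^2+\|\nu^{1/2}\Phi\|_\theta^2\le C\|\Lambda_\tau^{1/2}\Phi\|_{\theta'}^2.\tag{17}$$

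It follows that, for $0\le\theta<1$ and $t\ge t_0$,

$$\|\Phi(t)\|_\theta^2+\int_{t_0}^\infty\left(\|\nu^{1/2}\Phi\|_\theta^2+\|\Lambda_\tau^{1/2}\Phi\|_\theta^2\right)ds\le C\|\Phi(t_0)\|_\theta^2.\tag{18}$$

Indeed, for $\theta=0$ this results from summing Eq. (14), and Eqs. (17) and (15) carry it from $\theta'$ to $\theta$. At most three such steps are needed.

We can now bound the decay from above. Let $0<\theta<1$, normalize $\|\Phi_0\|_\theta=1$, and put $X_n=\|\Phi(n\tau)\|^2$. Equations (8) and (14) give $X_n-X_{n+1}\ge c\|\Phi(n\tau)\|_{-\alpha}^2$. By Hölder's inequality and Eq. (18), the right side is at least $cX_n^{1+\alpha/\theta}$. Thus $X_n^{-\alpha/\theta}$ grows at least linearly in $n$, and

$$\|\Phi(t)\|^2\le Ct^{-\theta/\alpha}\|\Phi_0\|_\theta^2.\tag{19}$$

The adjoint of the evolution operator is obtained by reversing the momenta, so it obeys the same bound. Splitting the time interval in half, we find for any observable $\Psi$

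$$|\langle\Psi,\Phi(t)\rangle|\le Ct^{-\theta/\alpha}\|\Psi\|_\theta\|\Phi_0\|_\theta.\tag{20}$$

Taking $\Psi$ to be the phase of $\Phi(t)$ bounds $\int|\delta f|\,d\xi$. For polynomial data, $\theta/\alpha$ may be taken arbitrarily close to $\kappa$.

We now show that this exponent is attained when $\kappa<\infty$. The function $V_{\min}^{1/2}$ is continuous, because the flow is linear and conserves the norm $E^{1/2}$. For $\eta>0$ the set

$$W=\{\xi:\ V_{\min}>\ell,\ E<(1+\eta)\kappa\ell\}$$

is therefore open, nonempty and invariant under the flow. It is obtained from a fixed set by dilation with $\ell^{1/2}$. On it, $\nu\le C\ell^{1/2}e^{-\ell}$.

We choose $\ell=(1+\eta)\ln t$. Integrating along the orbits in $W$ and using Eqs. (6) and (18), we obtain

$$\|1_W(\Phi(t)-U_t\Phi_0)\|_\theta^2\le t\,\sup_W\nu\int_0^t\|\nu^{-1/2}L\Phi\|_\theta^2\,ds\le C\ell^{1/2}t^{-\eta}.\tag{21}$$

On $W$ we have $we^{\theta E}\ge c\,t^{-(1-\theta)(1+\eta)^2\kappa}$. For $\theta$ close enough to 1, the unweighted integral $\int_W|\Phi(t)-U_t\Phi_0|^2d\xi$ thus vanishes as a power of $t$.

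The volume of $W$ is proportional to $\ell^3$. For a nonzero polynomial $\Phi_0$, the integrals of $|\Phi_0|$ and $|\Phi_0|^2$ over $W$ stay bounded away from zero, and by the last estimate so do those of $|\Phi(t)|$ and $|\Phi(t)|^2$. Finally, $w\ge c\,t^{-(1+\eta)^2\kappa}$ on $W$, and $\eta$ is arbitrary.

This proves our first main result. For every nonzero polynomial $\Phi_0$ orthogonal to $\mathcal N$, and for every collision rate,

$$\boxed{\ \int|\delta f(t)|\,d\xi=t^{-\kappa+o(1)},\qquad\|\Phi(t)\|^2=t^{-\kappa+o(1)}.\ }\tag{22}$$

For $\kappa=\infty$ this means decay faster than any power. The exponent does not depend on the temperature, the density or the cross section.

### C. Traps with commensurate frequencies

Let $E_j$ be the energy of the motion along axis $j$. On an orbit,

$$V=\sum_jE_j\sin^2(\vartheta_j/2),\qquad\vartheta_j=2\omega_jt+\psi_j.\tag{23}$$

We call a nonzero integer vector $\mathbf k$ with $\mathbf k\cdot\boldsymbol\omega=0$ a relation of order $N=\sum_j|k_j|$. By Kronecker's theorem the angles come arbitrarily close to every point that satisfies $\mathbf k\cdot\boldsymbol\vartheta=\mathbf k\cdot\boldsymbol\psi$ (mod $2\pi$) for all relations. If there is no relation, then $V_{\min}=0$ on every orbit and $\kappa=\infty$.

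Given a relation $\mathbf k$, consider the orbit with $E_j=E|k_j|/N$ and $\mathbf k\cdot\boldsymbol\psi=\pi$. With the angles reduced to $[-\pi,\pi]$, we have $\sum_j|k_j||\vartheta_j|\ge\pi$ at all times. Hence $V/E$ is the mean of $\sin^2(\beta_l/2)$ over $N$ numbers $\beta_l\in[0,\pi]$ whose sum is at least $\pi$.

Lowering these numbers until their sum is $\pi$ can only lower the mean. Any two of them then add up to at most $\pi$, so

$$\cos\beta+\cos\beta'\le2\cos\frac{\beta+\beta'}2.$$

Replacing two of the numbers by their average therefore cannot raise the mean. Its minimum is reached when all are equal, and so $V_{\min}/E\ge\sin^2(\pi/2N)$.

Conversely, suppose that all relations are multiples of $\mathbf k$. For an arbitrary orbit, write $\mathbf k\cdot\boldsymbol\psi=\beta$ (mod $2\pi$) with $|\beta|\le\pi$. The orbit approaches the point $\vartheta_j=\beta\,\mathrm{sgn}(k_j)/N$, where $V/E\le\sin^2(\pi/2N)$. For a trap with a single relation we conclude that

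$$\boxed{\ \kappa=\frac1{\sin^2(\pi/2N)}.\ }\tag{24}$$

The frequency ratios $1{:}1$, $1{:}2$, $1{:}3$ and $2{:}3$, with an incommensurate third frequency, give $\kappa=2$, $4$, $4+2\sqrt2$ and $6+2\sqrt5$. The single relation $\omega_z=\omega_x+\omega_y$ gives $\kappa=4$. When only two frequencies take part, the extremal problem is closely related to Neuwirth's problem for trigonometric trinomials [16].

If all three frequencies are commensurate, $\kappa$ is still given by Eq. (7). In terms of the lowest order $N$ of a relation, it satisfies

$$\frac1{\sin^2(\pi/2n)}\le\kappa\le\frac1{\sin^2(\pi/2N)},\qquad n=\left\lfloor\frac{N+4}3\right\rfloor.\tag{25}$$

The upper bound was proved above. For the lower one, average $V$ over time with the weight $\prod_j|q(\vartheta_j)|^2$, where $q(\vartheta)=\sum_{l=1}^{n-1}\sin(\pi l/n)e^{il\vartheta}$. Only harmonics of order at most $3(n-2)+1<N$ occur, so the time average equals the average over independent angles. The weighted mean of each $\cos\vartheta_j$ is then $\cos(\pi/n)$, which gives $V_{\min}\le E\sin^2(\pi/2n)$.

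In particular, $\kappa=2$ whenever two trap frequencies coincide.

### D. The collisionless limit

In the limit considered by KPS, Eq. (1) is replaced by $\partial_t\Phi=-PL\Phi$, where $P$ projects onto the functions of frequency $\Omega$, and the factor $e^{-i\Omega t}$ has been removed. For these functions $|\Phi|$ is constant on orbits, so that

$$\|\Lambda_\tau^{1/2}\Phi\|_\theta^2=\tau\|\nu^{1/2}\Phi\|_\theta^2,\qquad D(U_t\Phi)=D(\Phi).$$

The operator $PLP$ is therefore bounded and self-adjoint. Equation (9) gives directly $d\|\Phi\|^2/dt\le-c\|\Lambda_\tau^{1/2}\Phi\|^2$, which takes the place of Eq. (14). Since $P$ commutes with $e^{\theta E}$ and with $1_W$, Eqs. (17)–(19) and (21) follow as before.

Self-adjointness gives $\mathcal A(t)=\|\Phi(t/2)\|^2/\|\Phi_0\|^2$. For each mode of KPS that is orthogonal to $\mathcal N$, the measured amplitude itself thus behaves as

$$\mathcal A(t)=t^{-\kappa+o(1)}.\tag{26}$$

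## IV. Relaxation in axially symmetric traps

### A. Form of the slow orbits

We return to Eq. (1) at an arbitrary collision rate and take $\omega_x=\omega_y=\omega_\perp$, so that $\kappa=2$. We assume that, for some $d$ and all integer pairs $\mathbf k\ne0$,

$$|k_1\omega_\perp+k_2\omega_z|\ge c\,|\mathbf k|^{-d}.\tag{27}$$

This holds for almost every aspect ratio, and for every irrational algebraic one.

We introduce $\zeta_j=(p_j+i\omega_jx_j)/\sqrt2$, $\zeta_\pm=(\zeta_x\pm i\zeta_y)/\sqrt2$ and $E_\pm=|\zeta_\pm|^2$. The phase-space measure is uniform in $E_+,E_-,E_z$ and in the conjugate angles. With $v_1=(E_+E_-)^{1/2}$ and $v_2=E_z/2$,

$$V=\tfrac12E+v_1\cos\varphi+v_2\cos\chi,\tag{28}$$

where $\varphi$ and $\chi$ advance at the rates $2\omega_\perp$ and $2\omega_z$. The orbits that best avoid the cloud are nearly circular, with large $E$ and with $v_1,v_2$ of order unity.

Let $\bar\nu$ be the average of $\tilde\nu$ over $\varphi$ and $\chi$, and put $\gamma(E)=\nu_0(1+E)^{(1-b)/2}e^{-E/2}$. In the quadrant where both cosines are negative we have $V\le E/2$ and $E\le p^2\le2E$. For $\tau$ large enough, every orbit spends at least a fixed time there during $[0,\tau]$. Hence

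$$\bar\nu\ge c\,\gamma(E)I_0(v_1)I_0(v_2),\qquad\Lambda_\tau\ge c\,\gamma(E),\tag{29}$$

where $I_0$ is the modified Bessel function. For $E\to\infty$ at bounded $v_1,v_2$, we have $\bar\nu\simeq\gamma I_0(v_1)I_0(v_2)$.

The $j$th angular derivatives of $\tilde\nu$ are bounded by $C(1+E)^j\tilde\nu$. Its Fourier coefficients are therefore at most $C(1+E)^j|\mathbf k|^{-j}\bar\nu$. Fixing $j>d+2$, integrating the Fourier series, and using Eq. (27), we find

$$\left|\int_s^t\tilde\nu(\xi_{s'})\,ds'-(t-s)\bar\nu\right|\le C(1+E)^j\,\bar\nu.\tag{30}$$

Up to normalization, the four perturbations studied by KPS are those in the table. The last two columns are defined in Sec. IV B.

| Perturbation | $\Phi_0$ | $\Omega$ | $c_\Phi$ | $\Sigma$ |
|---|---|---|---|---|
| temperature anisotropy | $E_z-E/3$ | $0$ | $2/3$ | $2E_*^2/9$ |
| $m_z=\pm2$ mode | $\zeta_\pm^2$ | $2\omega_\perp$ | $2$ | $E_*^2$ |
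| $m_z=0$ mode | $\zeta_+\zeta_-$ | $2\omega_\perp$ | $1$ | $2v_1^2$ |
| axial mode | $\zeta_z^2$ | $2\omega_z$ | $2$ | $8v_2^2$ |

To find $\mathcal N$, one lists the quadratic polynomials of each frequency whose part quadratic in $\mathbf p$ is isotropic. It is spanned by $1$, $E$, $E_+-E_-$, $\zeta_j$ and $\zeta_j^*$. All four perturbations are orthogonal to it.

### B. Calculation of the tail

Let $B_t$ be the evolution operator with $K$ omitted, so that $(B_t\Phi_0)(\xi_t)=e^{-\Lambda_t(\xi)}\Phi_0(\xi)$. We define

$$Z_\theta(t)=\int d\xi\,w\,e^{\theta E}|\Phi_0|^2e^{-\Lambda_t}.\tag{31}$$

Then $e^{i\Omega t}\langle\Phi_0,B_t\Phi_0\rangle=Z_0(t)$ and $\|B_t\Phi_0\|_\theta^2\le Z_\theta(t)$.

Let $E_*$ solve $t\gamma(E_*)=1$, so that $E_*\simeq2\ln t$, and write $E=E_*+h$. For bounded $h,v_1,v_2$, Eqs. (3) and (30) give $\Lambda_t\to e^{-h/2}I_0(v_1)I_0(v_2)$. Apart from a constant, which we drop throughout, the measure is

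$$dE_+dE_-dE_z=\frac{4v_1\,dv_1\,dv_2\,dh}{|E_+-E_-|},$$

and $|E_+-E_-|\simeq E_*$. Let $\Sigma$ be the limiting value of $|\Phi_0|^2$, summed over the two signs of $E_+-E_-$. For $0\le\theta<1$ we obtain

$$Z_\theta\simeq\frac{4e^{\mu-(1-\theta)E_*}}{E_*}\int dh\,dv_1\,dv_2\;v_1\Sigma\,\exp\!\left[-(1-\theta)h-e^{-h/2}I_0(v_1)I_0(v_2)\right].\tag{32}$$

The right side is $t^{-2(1-\theta)}$ times a power of $\ln t$. To justify the limit, we discard three regions.

- The region $E>8\ln t$ contributes at most $t^{-8(1-\theta)+o(1)}$. Outside it, $\Lambda_t\ge c\bar\nu t$ by Eq. (30).
- If $|E_+-E_-|<E/2$, then $v_1+v_2\ge E/4$. By Eq. (29), this region contributes at most $t^{-4(1-\theta)+o(1)}$.
- If $E<E_*/2$, then $\Lambda_t\ge t^{1/2-o(1)}$, and the contribution is smaller than any power.

In what remains, $|E_+-E_-|\ge E_*/4$ and $\Lambda_t\ge c\,e^{-h/2}I_0(v_1)I_0(v_2)/(1+|h|)$. Dominated convergence then gives Eq. (32).

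For $\theta=0$ the integral over $h$ equals $2[I_0(v_1)I_0(v_2)]^{-2}$, and $e^{-E_*}\simeq E_*^{b-1}/(\nu_0t)^2$. For the normalization, we expand $w=\sum_{l\ge1}l\,e^{l(\mu-E)}$ and find $\|\Phi_0\|^2=c_\Phi\,g_4(e^\mu)$. Here $g_4$ is the Bose integral and $c_\Phi=\int dE_+dE_-dE_z\,e^{-E}|\Phi_0|^2$.

### C. Effect of the gain term

It remains to show that $G(t)=\Phi(t)-B_t\Phi_0$ does not change the leading term. We first work in a norm in which the decay is slow, and then remove the weight.

Take $\theta=3/4$, so that $\theta'=5/12$ and $Z_\theta\asymp t^{-1/2}(\ln t)^\lambda$ for some $\lambda$. Put $\rho(t)=(1+t)^{3/4}$.

Interpolation between Eqs. (18) and (19) gives $\|\Phi(t)\|_{\theta'}^2\le t^{-7/6+o(1)}$. By Eq. (18), $\int_0^\infty\rho\,\|\Lambda_\tau^{1/2}\Phi\|_{\theta'}^2ds$ is therefore finite. We multiply Eq. (17) by $\rho$, integrate, and insert the result in Eq. (16). This yields

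$$\int_0^t\rho\,\|\nu^{-1/2}K\Phi\|_\theta^2\,ds\le\epsilon Y(t)+C_\epsilon,\qquad Y(t)=\int_0^t\dot\rho\,\|\Phi\|_\theta^2\,ds.\tag{33}$$

Along an orbit, $G(t,\xi_t)=\int_0^te^{-(\Lambda_t-\Lambda_s)}(K\Phi)(s,\xi_s)\,ds$. The Schwarz inequality gives

$$|G|^2\le\left[\int_0^t\frac{e^{-2(\Lambda_t-\Lambda_s)}}{\rho(s)}\,d\Lambda_s\right]\int_0^t\rho\,\nu^{-1}|K\Phi|^2\,ds.\tag{34}$$

For $E\le8\ln t$ and large $t$, the square bracket is at most $C/\rho(t)$. For the part $s\ge t/2$ this is immediate. For $s\le t/2$, Eq. (30) gives $\Lambda_t-\Lambda_s\ge c\bar\nu t$ and $\Lambda_s\le C\bar\nu(s+\ln^jt)$. After an integration by parts, this part is at most $C\bar\nu\,t^{1/4}e^{-c\bar\nu t}\le Ct^{-3/4}$.

The region $E>8\ln t$ contributes only $O(1/t)$ to $\|G\|_\theta^2$, since $\|G\|_{7/8}$ is bounded by Eq. (18). Consequently

$$\|G(t)\|_\theta^2\le C\,\frac{\epsilon Y(t)+C_\epsilon}{\rho(t)},\tag{35}$$

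with $C$ independent of $\epsilon$.

Because $\|\Phi\|_\theta^2\le2Z_\theta+2\|G\|_\theta^2$, it follows that $\dot Y\le2\dot\rho Z_\theta+C(\epsilon Y+C_\epsilon)/t$. We fix $\epsilon$ so that $C\epsilon\le1/8$. Gronwall's inequality then gives $Y\le Ct^{1/4}(\ln t)^\lambda\asymp\rho Z_\theta$. Inserting this in Eq. (35), now with arbitrary $\epsilon$, we find $\|G\|_\theta^2=o(Z_\theta)$.

To remove the weight, consider times $s\in[t,2t]$ and divide phase space at $E=E_*(t)-R$, with $R$ fixed.

- Above this energy, $e^{\theta E}\ge e^{\theta(E_*-R)}$, and by Eq. (32) $e^{-\theta E_*}Z_\theta\asymp Z_0$. This region contributes at most $C_RZ_0$ to $\|\Phi(s)\|^2$ and $o(Z_0)$ to $\|G(s)\|^2$.
- Below it, $\Lambda_\tau\ge c\,e^{R/3}/t$ by Eq. (29). By Eq. (18), the contribution to $\|\Phi(s)\|^2$, averaged over $s$, is at most $Ce^{-R/3}\|\Phi(t)\|^2$.

Since $\|\Phi\|$ does not increase,

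$$\|\Phi(2t)\|^2\le Ce^{-R/3}\|\Phi(t)\|^2+C_RZ_0(t).$$

We have $Z_0(2t)/Z_0(t)\to1/4$, so for large $R$ iteration gives $\|\Phi(t)\|^2\le CZ_0(t)$. The averaged contribution of the lower region to $\|\Phi\|^2$ is thus a fraction of $Z_0$ that vanishes as $R\to\infty$. The same is true for $\|B_s\Phi_0\|^2$, by the dominated convergence in Eq. (32). Hence

$$\frac1t\int_t^{2t}\|G(s)\|^2ds=o(Z_0(t)).\tag{36}$$

Reversing the momenta turns each $\Phi_0$ into the complex conjugate of a function in the table, so Eq. (36) also holds for the adjoint evolution. With $S_t$ the evolution operator of Eq. (1), we write

$$\langle\Phi_0,\Phi(3t)\rangle=\langle S_{3t-s}^*\Phi_0,S_s\Phi_0\rangle$$

and average over $s\in[t,2t]$. By Eq. (36) and the Schwarz inequality, replacing $S$ by $B$ in both factors changes the result by $o(Z_0)$.

Thus $\mathcal A\simeq Z_0/\|\Phi_0\|^2$, and we arrive at our second main result. For every collision rate,

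$$\boxed{\ \mathcal A(t)\simeq\frac{e^\mu}{g_4(e^\mu)}\,\frac{(2\ln\nu_0t)^b}{(\nu_0t)^2}\times\begin{cases}\tfrac83J_0J_1&\text{temperature anisotropy,}\\[2pt] 4J_0J_1&m_z=\pm2,\\[2pt] 4J_0J_3/\ln^2\nu_0t&m_z=0,\\[2pt] 8J_1J_2/\ln^2\nu_0t&\text{axial mode,}\end{cases}\ }\tag{37}$$

where $J_n=\int_0^\infty v^n\,dv/I_0(v)^2$. A trapezoidal estimate from tabulated values of $I_0$ gives $J_0\approx1.37$, $J_1\approx1.26$, $J_2\approx1.94$ and $J_3\approx4.02$.

### D. Comparison with experiment

The JILA trap [1] has $\omega_z/\omega_\perp=\sqrt8$, which satisfies Eq. (27). For a classical gas with a constant cross section, $e^\mu/g_4(e^\mu)\to1$ and $\nu_0=n(0)\sigma(k_BT/m)^{1/2}$, where $n(0)$ is the central density. The simplest thermal relaxation rate of KPS is $\Gamma_T=(8/\pi)^{1/2}\nu_0/5$. Equation (37) then gives for the temperature anisotropy

$$\mathcal A(t)\simeq\frac{0.47}{(\Gamma_Tt)^2}.\tag{38}$$

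This exceeds $e^{-\Gamma_Tt}$ beyond $\Gamma_Tt\approx3$, where the signal is still about 5% of its initial value. We have not bounded the corrections to Eq. (37), and we expect them to decrease only logarithmically. The comparison is therefore only an indication of where the tail should become visible.

KPS found that the $m_z=\pm2$ mode is damped three times faster than the $m_z=0$ mode, while the experiment found it to be the longer lived of the two. At late times the theoretical ordering is reversed, since the ratio of the two amplitudes grows as $(J_1/J_3)\ln^2\nu_0t$. The reason is that atoms on circular orbits carry the $m_z=\pm2$ oscillation but hardly take part in radial breathing. We do not claim that this asymptotic effect explains the measured damping times.

## V. Concluding remarks

The variational rates of Ref. [4] describe the early decay, and the lowest rate that they bound from above is zero. The late decay is governed by the orbits that stay farthest from the center of the trap. These give the exponent in Eqs. (22) and (24), which depends on the trap frequencies through their integer relations. For axial symmetry they give the complete leading term, Eq. (37), however strong the collisions are at the center.

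Our results apply to the linearized equation in an exactly harmonic trap above $T_c$. We expect anharmonicity, a finite trap depth or a small detuning from resonance to cut off the tails.

Three questions remain open. For resonant traps not covered by Sec. IV, we have shown that an individual amplitude attains the exponent $\kappa$ only in the collisionless limit. For three distinct commensurate frequencies we have Eqs. (7) and (25), but no closed formula. For incommensurate frequencies we have not determined the precise form of the faster-than-algebraic decay.

## Appendix A: The gain term

The Bose factors in Eq. (2) are bounded, and $\sigma(u)\le C(1+p)^{-b}(1+p_1)^b$. The operator $K$ is therefore dominated by $Ce^{-V}(1+p)^{-b}$ times the corresponding hard-sphere terms, with the Maxwellian replaced by $e^{-3p_1^2/8}$.

For isotropic scattering the terms in $\Phi'$ and $\Phi_1'$ are equal. Write the outgoing momentum as $\mathbf q=\mathbf p-[(\mathbf p-\mathbf p_1)\cdot\mathbf e]\mathbf e$, with $\mathbf e$ a unit vector. Then $u\,d\hat{\mathbf n}\propto|(\mathbf p-\mathbf p_1)\cdot\mathbf e|\,d\mathbf e$ and $\mathbf p_1\cdot\mathbf e=\mathbf q\cdot\mathbf e$. Integration over the components of $\mathbf p_1$ perpendicular to $\mathbf e$ gives the kernel bound

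$$|K(\mathbf r;\mathbf p,\mathbf q)|\le\frac{Ce^{-V}}{(1+p)^b}\left[\frac{e^{-3(\mathbf q\cdot\mathbf e)^2/8}}{|\mathbf p-\mathbf q|}+|\mathbf p-\mathbf q|\,e^{-3q^2/8}\right],\tag{A1}$$

where $\mathbf e$ is parallel to $\mathbf p-\mathbf q$. The second term comes from $\Phi_1$.

Absorbing the weight $(we^{\theta E})^{1/2}$ into the functions multiplies the kernel by at most $Ce^{(1-\theta)(q^2-p^2)/4}$. We have $q^2-p^2=(\mathbf q\cdot\mathbf e)^2-(\mathbf p\cdot\mathbf e)^2$. For $0\le\theta<1$ both exponents in Eq. (A1) then become at most $-c|\mathbf p-\mathbf q|^2$. By Eq. (3), the resulting kernel of $\hat K=\nu^{-1/2}K\nu^{-1/2}$ obeys

$$|\hat K(\mathbf r;\mathbf p,\mathbf q)|\le\frac{C\,e^{-c|\mathbf p-\mathbf q|^2}}{(1+p)\,|\mathbf p-\mathbf q|}.\tag{A2}$$

The kernel of $K$ obeys the same bound without the factor $(1+p)^{-1}$.

By Schur's test, both operators are bounded. The parts of $\hat K$ with $p>M$, $q>M$ or $|\mathbf p-\mathbf q|<1/M$ have norm $O(1/M)$, uniformly in $\mathbf r$. This proves Eq. (5).

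## Appendix B: Proof of the inequality (9)

We first identify the functions that dissipate nothing. Suppose that $\Phi$ is locally square integrable and that $D(U_t\Phi)=0$ for almost all $t\in[0,\tau]$. Then $U_t\Phi=A+\mathbf B\cdot\mathbf p+Fp^2/2$, with coefficients depending on $t$ and $\mathbf r$. The free equation requires, in the sense of distributions,

$$\nabla F=0,\qquad\partial_iB_j+\partial_jB_i=-\dot F\,\delta_{ij},\qquad\nabla A=F\nabla V-\dot{\mathbf B}.$$

Thus $\mathbf B$ is affine and $A$ is quadratic in $\mathbf r$, so $\Phi$ is a polynomial of degree at most two. On such polynomials $U_t$ is analytic in $t$, and hence $\Phi\in\mathcal N$.

Next define $(Tg)(t)=\nu^{1/2}U_t\Lambda_\tau^{-1/2}g$ for $0\le t\le\tau$. This is an isometry into the square-integrable functions of $(t,\xi)$. With $g=\Lambda_\tau^{1/2}\Phi$, the left side of Eq. (9) is $\langle g,(1-T^*\hat KT)g\rangle$. We claim that $\hat KT$ is compact.

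By Appendix A we may, with an arbitrarily small error in norm, restrict $\hat K$ to $p,q\le M$ and $|\mathbf p-\mathbf q|\ge1/M$. For momenta below $M$, Eq. (8) gives $\nu/\Lambda_\tau\le Ce^{-E/3}$, so we may also restrict the energy to a bounded range. There $\Lambda_\tau^{-1/2}$ is bounded.

It therefore suffices to treat the map $H:g\mapsto K'U_tg$, where $K'$ acts at fixed $\mathbf r$ and has a bounded kernel of bounded support. The kernel of $HH^*$ in the time variables is the uniformly bounded operator $K'U_sK'^*$, with $s=t-t'$.

In this operator we replace the intermediate momentum by the position at the other end of the orbit. The Jacobian is $\prod_j\omega_j/|\sin\omega_js|$. Away from the finitely many zeros of the sines, $HH^*$ thus has a bounded kernel of bounded support, and is a Hilbert–Schmidt operator. Small neighborhoods of the zeros contribute a norm bounded by a constant times their total length. Hence $HH^*$ is compact, which proves the claim.

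The operator $1-T^*\hat KT$ is nonnegative, differs from the identity by a compact operator, and has the null space $\Lambda_\tau^{1/2}\mathcal N$. It therefore has a gap above zero. For each $\Phi$ there is consequently a $\Phi_{\mathcal N}\in\mathcal N$ such that

$$\int_0^\tau D(U_t\Phi)\,dt\ge c\,\|\Lambda_\tau^{1/2}(\Phi-\Phi_{\mathcal N})\|^2.\tag{B1}$$

If $\Phi$ is orthogonal to $\mathcal N$, then

$$\|\Phi_{\mathcal N}\|^2=|\langle\Phi_{\mathcal N},\Phi-\Phi_{\mathcal N}\rangle|\le\|\Lambda_\tau^{-1/2}\Phi_{\mathcal N}\|\,\|\Lambda_\tau^{1/2}(\Phi-\Phi_{\mathcal N})\|.$$

By Eq. (8), the first factor on the right is at most $C\|\Phi_{\mathcal N}\|_{2/3}$. This in turn is at most $C\|\Phi_{\mathcal N}\|$, because $\mathcal N$ is a finite-dimensional space of polynomials. Thus $\|\Phi_{\mathcal N}\|\le C\|\Lambda_\tau^{1/2}(\Phi-\Phi_{\mathcal N})\|$. Since $\Lambda_\tau$ is bounded, Eq. (B1) implies Eq. (9).
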